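\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}[lemma]{Conjecture}

\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}
\title[Short proofs from Baker's explicit abc-conjecture]{Short proofs of two consequences of Baker's explicit abc-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Explicit abc-conjecture, perfect powers, arithmetic progressions}

\begin{abstract}
Laishram and Shorey derived $c<N^{7/4}$, and sharper bounds for large $N$, from Baker's explicit $abc$-conjecture. We give a short proof, correcting one entry in their table. We also shorten and strengthen their application to products of terms in arithmetic progression.
\end{abstract}
\maketitle

\section{Introduction}

For a positive integer $i$, we write $N(i)$ for the product of the distinct primes dividing $i$, $\om(i)$ for their number and $P(i)$ for the largest of them, with $P(1)=1$. Baker \cite{baker} proposed the following explicit form of the conjecture of Masser and Oesterl\'e.

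\begin{conj}\label{Baker} {\bf Explicit abc-conjecture:}
If $a,b,c$ are pairwise coprime positive integers with
\begin{align}\label{abc}
a+b=c,
\end{align}
and $N=N(abc)$, $\om=\om(N)$, then
\begin{align*}
c<\frac65N\frac{(\log N)^{\om}}{\om!}.
\end{align*}
\end{conj}

Our main purpose is to simplify the proof of the following result of Laishram and Shorey \cite[Theorem 1]{LS}, on which all the applications in their paper rest. Here $p_j$ is the $j$-th prime.

\begin{thm}\label{main}
Assume Conjecture \ref{Baker}, and let $a,b,c,N,\om$ be as in its statement. Then
\begin{align}\label{74}
c<N^{7/4}.
\end{align}
Moreover, to each $0<\ep\le\frac34$ there corresponds an integer $\om_\ep$ such that
\begin{align}\label{eps}
c<\frac{6N^{1+\ep}}{5\sqrt{2\pi\max(\om,\om_\ep)}}
\end{align}
whenever $N\ge N_\ep=p_1p_2\cdots p_{\om_\ep}$. The values of $\om_\ep$ below are admissible, and with them \eqref{eps} also holds whenever $\log N\ge L_\ep$.
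\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\ep$ & $\frac34$ & $\frac7{12}$ & $\frac6{11}$ & $\frac12$ & $\frac{34}{71}$ & $\frac5{12}$ & $\frac13$\\ \hline
$\om_\ep$ & $14$ & $49$ & $72$ & $128$ & $175$ & $548$ & $6460$\\ \hline
$L_\ep$ & $37.1101$ & $204.75$ & $335.71$ & $686.163$ & $1004.763$ & $3894.57$ & $63727$\\ \hline
\end{tabular}
\end{center}
\end{thm}

One column differs from \cite{LS}, where the entries for $\ep=\frac12$ are $127$ and $679.585$. Those entries are a numerical slip: the inequality from which they are deduced is false at $N=p_1\cdots p_{127}$. We prove that column as printed only for $\log N\ge680.72$; see the end of Section 3. As far as we recall, the value $128$ already appears in \cite{CSS}, and we claim no priority for it.

The proof in \cite{LS} uses an explicit prime number estimate to handle all $\om$ beyond a cut-off, and then tests each $\om$ between $\om_\ep$ and the cut-off. It reaches \eqref{74} from the case $\ep=\frac34$ by three more rounds of numerical checks. We obtain \eqref{74} directly, by an induction which needs neither prime number estimates nor Stirling's formula. The bound \eqref{eps} comes from a single chain of inequalities, because the mean of $\log p_1,\dots,\log p_j$ increases with $j$. For the same reason, each column of the table needs checking at only one value of $\om$.

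Two ingredients are borrowed. Trading $(\log N)^\om/\om!$ for $t^{-\om}N^t$ goes back to Baker \cite{baker98}. Replacing $\om$ by a larger integer before using Stirling's formula occurs in \cite{LS} and in Masser \cite[Section 8]{masser}. The exponent $\frac74$ has been lowered to $1.72$ by Chim, Shorey and Sinha \cite{CSS} and to $1.7$ by Chim, Nair and Shorey \cite{CNS}. Such exponents require additional work on triples of small radical, since Baker's bound exceeds $N^{1.73}$ at $N=30030$.

The longest part of \cite{LS} applies Theorem \ref{main} to the equation
\begin{align}\label{byl}
n(n+d)\cdots(n+(k-1)d)=by^{\ell}.
\end{align}
In Sections 4 and 5 we replace it by a short argument which uses only \eqref{74} and gives more.

\begin{thm}\label{AP}
Assume Conjecture \ref{Baker}. Then \eqref{byl} has no solution in positive integers with $d>1$, $k\ge4$, $\gcd(n,d)=1$, $P(b)\le k$ and $\ell\ge7$.
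\end{thm}

This contains \cite[Theorem 2]{LS}, which asserts that $\ell\le7$, with $k<e^{13006.2}$ if $\ell=7$. The proof given there uses the bound $d>10^{15}$ of Saradha and Shorey \cite{SaSh} and a case analysis for $k<400$. We need neither. We keep the factorization of the terms, the three-term relation and a form of the Sylvester--Erd\H{o}s counting argument from \cite{LS}, and we add a quadratic relation among four terms. The idea of applying the $abc$-conjecture to identities of higher degree is due to Elkies \cite{elk} and Langevin \cite{lang}, and Granville used it for \eqref{byl} with $\ell\in\{2,3\}$ (see \cite{thesis}). Recent preprints of Pratt \cite{pratt}, for small $\ell$, and Xu \cite{xu}, for all $\ell$, treat \eqref{byl} unconditionally when $k$ is sufficiently large. They do not cover every $k\ge4$ and are not used here.

\section{Notation and Preliminaries}

The letter $p$ always stands for a prime. Put $\Theta(x)=\prod_{p\le x}p$ and $\theta(x)=\log\Theta(x)$. We quote the following results.

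\begin{lemma}\label{known}\
\begin{enumerate}
\item[$(i)$] $\sqrt{2\pi j}\,(j/e)^j<j!<\sqrt{2\pi j}\,(j/e)^je^{1/(12j)}$ for $j\ge1$.
\item[$(ii)$] $\theta(p_j)\ge j(\log j+\log\log j-1.076869)$ for $j\ge2$.
\item[$(iii)$] $\Theta(k)<3^k$ for $k\ge1$.
\item[$(iv)$] If $n\ge1$, $d>1$, $k\ge4$ and $\gcd(n,d)=1$, then some prime $p>k$ divides $n(n+d)\cdots(n+(k-1)d)$.
\end{enumerate}
\end{lemma}

These are due to Robbins \cite{robb}, Robin \cite{robin}, Hanson \cite{hanson}, and Shorey and Tijdeman \cite{shoti}, in that order. Part $(ii)$ serves only to avoid adding up several thousand logarithms for the last column of the table. Parts $(iii)$ and $(iv)$ are needed only for Theorem \ref{AP}.

\section{Proof of Theorem \ref{main}}

Write $L=\log N$. We have $\om\ge1$ and $N\ge\Theta(p_\om)$.

\subsection{Proof of \eqref{74}}
Put
\begin{align*}
C_j=\left(\frac65\cdot\frac{(2j/e)^j}{j!}\right)^4.
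\end{align*}
Then $C_j<\Theta(p_j)$ for all $j\ge1$. For $j\le6$ this is seen from the values
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$j$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
$\lceil C_j\rceil$ & $1$ & $3$ & $22$ & $198$ & $2062$ & $23157$\\ \hline
$\Theta(p_j)$ & $2$ & $6$ & $30$ & $210$ & $2310$ & $30030$\\ \hline
\end{tabular}
\end{center}
and it persists by induction, since for $j\ge6$
\begin{align*}
\frac{C_{j+1}}{C_j}=\left(\frac2e\Big(1+\frac1j\Big)^j\right)^4<16<p_{j+1}.
\end{align*}
The inequality $x\le e^{x-1}$ at $x=L/(2\om)$ gives $L^\om\le(2\om/e)^\om N^{1/2}$. So Conjecture \ref{Baker} yields
\begin{align*}
c<N^{3/2}C_\om^{1/4}<N^{3/2}\Theta(p_\om)^{1/4}\le N^{7/4}.
\end{align*}

\subsection{Proof of \eqref{eps}}
The function $f(x)=(1+\log x)/x$ decreases to $0$ on $[1,\infty)$. Suppose that $\la\ge1$, and that $j$ is an integer with $\om\le j\le L/\la$. As $L/i\ge1$ for $\om<i\le j$, Lemma \ref{known} $(i)$ gives
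\begin{align}\label{chain}
\frac{L^\om}{\om!}\le\frac{L^j}{j!}<\frac{(eL/j)^j}{\sqrt{2\pi j}}
=\frac{N^{f(L/j)}}{\sqrt{2\pi j}}\le\frac{N^{f(\la)}}{\sqrt{2\pi j}}.
\end{align}
The quotient $\theta(p_m)/m$ increases to infinity with $m$, being the mean of the first $m$ terms of an increasing unbounded sequence. Given $\ep$, we can therefore choose first $\la\ge1$ and then $m$ so that
\begin{align}\label{test}
1+\log\la\le\ep\la\qquad\text{and}\qquad\la m\le\theta(p_m).
\end{align}
Let $L\ge\la m$, as is the case when $N\ge\Theta(p_m)$. If $\om>m$, then also $L/\om\ge\theta(p_\om)/\om\ge\theta(p_m)/m\ge\la$. Hence \eqref{chain} always applies with $j=\max(\om,m)$. Together with Conjecture \ref{Baker}, it gives \eqref{eps} with $\om_\ep=m$.

\subsection{The numerical values}
The next table verifies \eqref{test}. Its first six bounds for $\theta(p_m)$ are rounded sums of logarithms, and the last follows from Lemma \ref{known} $(ii)$.
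\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\ep$ & $m$ & $\theta(p_m)>$ & $\la$ & $1+\log\la<$ & $\ep\la\ge$\\ \hline
$3/4$ & $14$ & $37.11$ & $2.65$ & $1.97456$ & $1.98750$\\
$7/12$ & $49$ & $204.74$ & $4.17$ & $2.42792$ & $2.43250$\\
$6/11$ & $72$ & $335.07$ & $4.653$ & $2.53752$ & $2.53800$\\
$1/2$ & $128$ & $686.16$ & $5.36$ & $2.67897$ & $2.68000$\\
$34/71$ & $175$ & $1004.76$ & $5.74$ & $2.74746$ & $2.74873$\\
$5/12$ & $548$ & $3894.56$ & $7.1068$ & $2.96106$ & $2.96116$\\
$1/3$ & $6460$ & $63748$ & $9.868$ & $3.28930$ & $3.28933$\\ \hline
\end{tabular}
\end{center}
In the first six rows $\la m\le L_\ep$, so the range $L\ge L_\ep$ is covered too. To reach $L_{1/3}=63727$, take $m=6458$ and $\la=9.86789$. Then $\la m<63727$ and $1+\log\la<3.2892861$, and \eqref{test} holds for $\ep=\frac13-10^{-6}$, again by Lemma \ref{known} $(ii)$. The factor saved is $N^{10^{-6}}>e^{0.06}>\sqrt{6460/6458}$, which allows $6458$ to be replaced by $6460$ in \eqref{eps}. This completes the proof of Theorem \ref{main}. \qed

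\medskip
\noindent{\bf Remark.} At $N=\Theta(p_{127})$ we have $L=679.58\ldots$ and
\begin{align*}
\frac{L^{127}}{127!}>1.24\,\frac{N^{1/2}}{\sqrt{2\pi\cdot127}}.
\end{align*}
So $\om_{1/2}=127$ cannot be obtained by estimating Baker's bound from above, which is the method both of \cite{LS} and of this note. For $L\ge680.72$, the bound \eqref{eps} with $\om_{1/2}=127$ does follow from \eqref{chain}, on taking $\la=5.36$ and $j=\max(\om,127)$.

\section{Proof of Theorem \ref{AP}}

Suppose that there is a solution, and put $x_i=n+id$ for $0\le i<k$. Each $x_i$ is prime to $d$. Hence the indices $i$ with $p\mid x_i$ lie in one residue class modulo $p$, and a prime $p>k$ divides at most one term. By \eqref{byl} we may write
\begin{align*}
x_i=A_iX_i^\ell,\qquad P(A_i)\le k,
\end{align*}
where the $X_i$ are pairwise coprime and have no prime factor $\le k$. By Lemma \ref{known} $(iv)$, some $X_i$ exceeds $k$, and so
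\begin{align}\label{large}
x_{k-1}\ge(k+1)^7.
\end{align}
In the rest of this section $k\ge7$. We shall apply \eqref{74} to the identity
\begin{align}\label{quad}
x_i^2+8x_{i+3}x_{i+6}=(3x_{i+4})^2,
\end{align}
choosing $i$ so that the small primes contribute little. For $0\le i\le k-7$, let $R_i$ be the product of the primes $p\le k$ dividing $6x_ix_{i+3}x_{i+4}x_{i+6}$.

\begin{lemma}\label{window}
There is an $i$ with $0\le i\le k-7$ and $R_i<(k+1)^4$.
\end{lemma}

\begin{proof}
For $k\le16$ any $i$ will do, since $\Theta(12)=2310<8^4$ and $\Theta(16)=30030<14^4$. So let $m=k-6\ge11$. A prime $p$ divides at most $\lfloor(m-1)/p\rfloor+1$ of any $m$ consecutive terms. Thus
\begin{align*}
\prod_{i=0}^{m-1}R_i\le6^mF^4,\qquad\text{where}\quad F=\prod_{5\le p\le k}p^{\lfloor(m-1)/p\rfloor+1}.
\end{align*}
The exponent of any prime $p$ in $(m-1)!$ is at least $\lfloor(m-1)/p\rfloor$. For $p=2,3$ it is at least $\lfloor(m-1)/p\rfloor+1\ge m/p$, because $p^2\le m-1$. Also $(m-1)!<(m/e)^m$ by Lemma \ref{known} $(i)$, and $2^{1/2}3^{1/3}e>5$. With Lemma \ref{known} $(iii)$ we get
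\begin{align*}
F\le\frac{(m-1)!}{2^{m/2}3^{m/3}}\cdot\frac{\Theta(k)}6
<\frac{3^6}6\left(\frac{3m}5\right)^m<\left(\frac{3(m+7)}5\right)^m,
\end{align*}
the last step because $(1+7/m)^m\ge(18/11)^{11}>3^6/6$. Since $m+7=k+1$ and $6(3/5)^4<1$, the product of the $m$ numbers $R_i$ is less than $(k+1)^{4m}$.
\end{proof}

Fix such an $i$. As $3x_{i+4}=3x_i+12d$, the number $G=\gcd(x_i,3x_{i+4})$ divides $12$. Put $u=x_i/G$ and $v=3x_{i+4}/G$. These are coprime, $u<v$, and by \eqref{quad}
\begin{align*}
M:=uv(v^2-u^2)=24\,x_ix_{i+3}x_{i+4}x_{i+6}/G^4.
\end{align*}
Every prime factor of $M$ either divides $R_i$ or occurs in $M$ to at least the seventh power. Therefore $N(M)^7\le R_i^6M<R_i^6v^4$. On the other hand, \eqref{74} applied to $u^2+(v^2-u^2)=v^2$ gives $v^8<N(M)^7$. It follows that
\begin{align*}
v<R_i^{3/2}<(k+1)^6.
\end{align*}
But $G\le12$ and \eqref{large} give
\begin{align*}
v\ge\frac{x_4}4=\frac n4+d\ge\frac{x_{k-1}}{k-1}>(k+1)^6,
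\end{align*}
a contradiction.

\section{Proof of Theorem \ref{AP} for $4\le k\le6$}

Arrange $X_0,\dots,X_{k-1}$ in non-decreasing order as $Z\le Y\le\dots\le X$, so that $X\ge5$. Let $r<s<t$ be the three indices belonging, in some order, to $Z$, $Y$ and $X$. We have
\begin{align*}
(t-s)x_r+(s-r)x_t=(t-r)x_s.
\end{align*}
The greatest common divisor of the two summands has no prime factor exceeding $k$. Dividing by it, we obtain a coprime triple \eqref{abc} with $c\ge X^7$ and radical at most $30XYZ\le30XY^2$. Then \eqref{74} gives
\begin{align*}
X^3<30Y^2.
\end{align*}
As $X\ge5$, this forces $Y>1$. The $k-1\ge3$ numbers $Y,\dots,X$ are then distinct and prime to $6$, whence $X\ge Y+6$. By the inequality of arithmetic and geometric means,
\begin{align*}
X^3\ge\left(\frac Y2+\frac Y2+6\right)^3\ge\frac{81}2Y^2.
\end{align*}
This contradiction completes the proof of Theorem \ref{AP}. \qed

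\end{document}
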